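\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{introtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\calO{\mathcal{O}}
\def\calX{\mathcal{X}}
\def\GL{\mathrm{GL}}
\def\Gr{\mathrm{Gr}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\title{A short proof of Caruso's estimate\\ for the dimension of Kisin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

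\begin{abstract}
We give a short and self-contained proof of Caruso's two-sided estimate for
the dimension of the Kisin varieties attached to the trivial Galois
representation. It uses Gaussian elimination, the description of elementary
divisors by minors, and the theorem on the dimension of fibres. It also
improves the error term. When the Frobenius acts nontrivially on the
coefficients, the same idea leads to an exact formula for the dimension.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip

\noindent
\hrulefill

\bigskip

Kisin varieties parametrize the finite flat models of a local Galois
representation in characteristic $p$. They were constructed by Kisin
\cite{kisin} and owe their name to Pappas and Rapoport \cite{PR}. In rank
$2$, their dimensions were studied by Hellmann \cite{hellmann} and Imai
\cite{imai}. In arbitrary rank, and for the trivial representation, Caruso
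\cite{caruso} determined the dimension up to a bounded error. The purpose of
this article is to prove his theorem by a much shorter route.

\medskip

Let $k$ be a field of characteristic $p$, and put $\calO = k[[u]]$ and
$K = k((u))$. Fix integers $d \geq 1$, $b \geq 2$ and $h$ (with $k$ perfect
if $h<0$), and consider the ring endomorphism
$$\sigma : K \to K, \qquad \sum a_i u^i \mapsto \sum a_i^{p^h} u^{bi}.$$
It acts entrywise on vectors and matrices. A \emph{lattice} is an
$\calO$-submodule of $K^d$ spanned by a basis of $K^d$. If $L$ is a lattice,
$\sigma^* L$ denotes the lattice spanned by $\sigma(L)$. For an integer
$e \geq 0$, the Kisin variety $\calX_{\leq e}$ is the closed subvariety of
the affine Grassmannian defined by
$$u^e L \subset \sigma^* L \subset L.$$
Put $\varepsilon = 1$ if $h = 0$ and $\varepsilon = 0$ otherwise, and write
$[x]$ for the integer part of $x$.

\begin{introtheo}[Caruso]
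\label{theo:main}
For every $e \geq 0$,
$$\cro{\frac{d^2} 4} \cdot \cro{\frac{e-b+2}{b+1}} \leq \dim \calX_{\leq e}
\leq \varepsilon \cdot \frac{d(d-1)} 2 + \cro{\frac{d^2} 4} \cdot
\frac e {b+1}.$$
\end{introtheo}

\noindent
This is \cite[Th\'eor\`eme 2]{caruso}. The case $h=0$, $b=p$ of Kisin's
original varieties is \cite[Th\'eor\`eme 1]{caruso}.

The upper bound comes from a finer statement. A vector $\mu \in \R^d$ is
\emph{dominant} if $\mu_1 \geq \cdots \geq \mu_d$. For dominant
$\mu \in \Z^d$, let $\calX_\mu$ be the variety of lattices $L$ such that
$\sigma^* L$ has elementary divisors $u^{\mu_1}, \ldots, u^{\mu_d}$ relative
to $L$. Let $\calX_{\leq \mu}$ be the finite union of the $\calX_{\mu'}$ with
$\mu' \leq \mu$. Here $\mu' \leq \mu$ means that the partial sums of
$\mu - \mu'$ are nonnegative and that the total sum is zero. Finally, let
$\ps{\cdot}{\cdot}$ be the standard scalar product, and define
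$\rho \in \R^d$ by $\rho_i = \frac{d+1}2 - i$.

\begin{introtheo}
\label{theo:mu}
For every dominant $\mu \in \Z^d$,
$$\dim \calX_\mu \leq \dim \calX_{\leq \mu} \leq
\frac{\ps{2\rho}{\mu} + \varepsilon \, d(d-1)}{b+1}.$$
\end{introtheo}

\noindent
This is the first upper bound of \cite[Th\'eor\`eme 5]{caruso}, with the
error term $\varepsilon \frac{d(d-1)}2$ lowered to
$\varepsilon \frac{d(d-1)}{b+1}$.

Caruso asks in \cite[\S 4.1]{caruso} whether there is an exact formula for
the dimension. For $h \neq 0$, our method and Hall's theorem on finite
modules give one in terms of tensor products. Let $V_\lambda$ be the
irreducible representation of $\GL_d(\mathbb C)$ of highest weight $\lambda$.

\begin{introtheo}
\label{theo:exact}
Assume $h \neq 0$. For every dominant $\mu \in \Z^d$,
$$\dim \calX_\mu = \max \big\{ \ps{\rho}{\mu - (b-1)\lambda} \;\big|\;
\lambda \in \Z^d \text{ dominant},\;
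V_{b\lambda} \subset V_\lambda \otimes V_\mu \big\},$$
and $\calX_\mu$ is empty exactly when there is no such $\lambda$.
\end{introtheo}

\noindent
We also prove, for $b \geq d$, the upper bounds indexed by permutations in
\cite[Th\'eor\`eme 4]{caruso}. These two complements play no part in the
proof of Theorem \ref{theo:main}. The other refinements contained in
\cite[Th\'eor\`emes 4 and 5]{caruso} are not reproved here.

\paragraph{Outline of the method and plan}

Caruso's proof is the only earlier one that we know of. Following Viehmann
\cite{viehmann}, it stratifies $\calX_\mu$ by an invariant depending on
$\frac{d(d+1)}2$ parameters and builds coordinates on the strata by
successive approximation. It then solves a linear program by means of duality
and the max-flow min-cut theorem.

We record only the position $\lambda$ of $L$ relative to the standard lattice
(\S\ref{sec:orbits}). The corresponding part of $\calX_\mu$ lies in a variety
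of dimension $\ps{2\rho}{\lambda}$. A computation with triangular matrices
(\S\ref{sec:triangular}) shows that its dimension is also at most
$\ps{\rho}{\mu} - (b-1)\ps{\rho}{\lambda} + \varepsilon \frac{d(d-1)}2$.
Adding $b-1$ times the first bound to twice the second eliminates $\lambda$
and gives Theorem \ref{theo:mu} (\S\ref{sec:bounds}). No optimization is
needed. The complements are in \S\ref{sec:complements}.

Several ingredients have precedents. G\"ortz, Haines, Kottwitz and Reuman
\cite[\S 2]{GHKR} compute the dimension of certain affine Deligne--Lusztig
varieties by intersecting them with unipotent orbits and applying a Lang map.
Chen and Nie \cite[\S 2.2]{CN} apply a Lang map on Iwahori orbits to the
Kisin varieties of irreducible representations. Lattices are measured from a
fixed point of the Frobenius in \cite{PR} and \cite{hellmann}. Proposition
\ref{prop:codim}, which we prove from scratch, is a form of the upper bound
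in the dimension formula of Mirkovi\'c and Vilonen \cite{MV} for $\GL_d$. Its
proof uses the familiar decomposition by Gelfand--Tsetlin patterns (compare
\cite[\S 9]{kamnitzer}). The new points are that the \emph{integral}
unipotent orbits suffice, and that the two bounds they provide combine to
give the denominator $b+1$.

\numberwithin{equation}{section}

\section{A covering by unipotent orbits}
\label{sec:orbits}

Dimension is unchanged by extension of the base field. We therefore assume
that $k$ is algebraically closed and identify varieties with their sets of
$k$-points. The empty set has dimension $-\infty$. We put
$N = \frac{d(d-1)}2$ and $L_0 = \calO^d$.

\subsection{The type of a matrix}

For $\alpha \in \Z^j$, put
$$u^\alpha = \diag(u^{\alpha_1}, \ldots, u^{\alpha_j}), \qquad
|\alpha| = \sum_{i=1}^j \alpha_i, \qquad
n(\alpha) = \sum_{i=1}^j (i-1)\alpha_i.$$
When $j = d$, we have
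\begin{equation}
\label{eq:nrho}
n(\alpha) = \tfrac{d-1}2 \, |\alpha| - \ps{\rho}{\alpha}.
\end{equation}
The \emph{type} of $A \in \GL_j(K)$ is the unique dominant $\alpha \in \Z^j$
such that $A \in \GL_j(\calO) \, u^\alpha \, \GL_j(\calO)$. By the theory of
elementary divisors, it is characterized by
\begin{equation}
\label{eq:minors}
\min \{ \val \Delta \mid \Delta \text{ an } r \times r \text{ minor of } A \}
= \alpha_{j-r+1} + \cdots + \alpha_j \qquad (1 \leq r \leq j).
\end{equation}
For $A \in \GL_d(K)$ we have $\sigma^*(A L_0) = \sigma(A) L_0$. Hence $A L_0$
belongs to $\calX_\mu$ if and only if $A^{-1}\sigma(A)$ has type $\mu$.

For a lattice $\Lambda = A \calO^j$ in $K^j$, put $v(\Lambda) = \val \det A$.
If $\Lambda' \subset \Lambda$, then
$\dim_k \Lambda/\Lambda' = v(\Lambda') - v(\Lambda)$.

\subsection{The orbits $S_\lambda$}

Let $U \subset \GL_d$ be the group of upper triangular matrices with $1$'s on
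the diagonal. For dominant $\lambda \in \Z^d$, put
$$S_\lambda = \{ \, g u^\lambda L_0 \mid g \in U(\calO) \, \}.$$

\begin{lemma}
\label{lem:cover}
Every lattice belongs to some $S_\lambda$ after a permutation of the
coordinates of $K^d$.
\end{lemma}

\begin{proof}
Let $\lambda_d$ be the least valuation of a coordinate of a vector of $L$.
After permuting the coordinates, $L$ contains a vector
$x = u^{\lambda_d}(x_1, \ldots, x_{d-1}, 1)$ with $x_i \in \calO$. Then
$L = L' \oplus \calO x$, where $L' = L \cap K^{d-1}$. Apply induction to
$L'$. Since $L' \subset u^{\lambda_d} \calO^{d-1}$, the resulting exponents
satisfy $\lambda_{d-1} \geq \lambda_d$.
\end{proof}

An element $g \in U(\calO)$ fixes $u^\lambda L_0$ if and only if
$u^{-\lambda} g u^\lambda \in U(\calO)$, that is, if and only if
$\val g_{ij} \geq \lambda_i - \lambda_j$ for all $i<j$. Given $\lambda$,
choose an integer $m > \lambda_1 - \lambda_d$. The action on $S_\lambda$ then
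factors through the algebraic group $U_m = U(\calO/u^m)$, which is an affine
space of dimension $mN$. The stabilizer has codimension
$\sum_{i<j} (\lambda_i - \lambda_j)$, so that
\begin{equation}
\label{eq:dimS}
\dim S_\lambda = \ps{2\rho}{\lambda}.
\end{equation}
The fibres of the orbit map $\pi : U_m \to S_\lambda$ are the cosets of the
stabilizer. In particular, taking preimages under $\pi$ preserves
codimension.

\section{Elementary divisors of triangular matrices}
\label{sec:triangular}

In this section we count, one column at a time, the conditions imposed on a
triangular matrix by prescribing its type. The map $\sigma$ does not appear.

\subsection{Adding one column}

\begin{lemma}
\label{lem:column}
Let $B \in \GL_{j-1}(K)$ have type $\beta$, and let $\alpha \in \Z^j$ be
dominant. There is a lattice $\Lambda \subset K^{j-1}$, with
$v(\Lambda) = n(\alpha) - n(\beta)$, such that $y \in \Lambda$ for every
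matrix $\left(\begin{smallmatrix} B & y \\ 0 & a \end{smallmatrix}\right)
\in \GL_j(K)$ of type $\alpha$.
\end{lemma}

\begin{proof}
Multiply on both sides by matrices $\diag(P,1)$ with
$P \in \GL_{j-1}(\calO)$. This changes $y$ by a fixed element of
$\GL_{j-1}(\calO)$, which preserves $v$. We may thus assume $B = u^\beta$.
For $i<j$, the minor with rows $i, \ldots, j-1$ and columns $i+1, \ldots, j$
equals $\pm y_i \, u^{\beta_{i+1} + \cdots + \beta_{j-1}}$. By
\eqref{eq:minors},
$$\val y_i \geq (\alpha_{i+1} + \cdots + \alpha_j) -
(\beta_{i+1} + \cdots + \beta_{j-1}).$$
These $j-1$ inequalities define $\Lambda$, and their right-hand sides add up
to $n(\alpha) - n(\beta)$.
\end{proof}

\subsection{A bound on the codimension}

Let $\lambda \in \Z^d$ be dominant, $m > \lambda_1 - \lambda_d$ and
$\nu \in \Z^d$. For $z \in U(\calO)$, let $\mu^{(j)}(z)$ be the type of the
upper left $j \times j$ block of $u^{-\lambda} z u^\nu$. Replacing $z$ by
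$gz$, with $g \in U(\calO)$ congruent to $1$ modulo $u^m$, multiplies
$u^{-\lambda} z u^\nu$ on the left by
$u^{-\lambda} g u^\lambda \in U(\calO)$. Hence the $\mu^{(j)}(z)$ depend only
on the image of $z$ in $U_m$. Represent the entries of $z$ by polynomials of
degree $<m$. By \eqref{eq:minors}, these types are then determined by the
vanishing of finitely many polynomial functions on $U_m$. They therefore
partition $U_m$ into finitely many constructible sets.

\begin{prop}
\label{prop:codim}
Let $\mu \in \Z^d$ be dominant. The set $Z$ of all $z \in U_m$ such that
$u^{-\lambda} z u^\nu$ has type $\mu$ has codimension at least
$\ps{\rho}{\lambda + \nu - \mu}$ in $U_m$.
\end{prop}

\begin{proof}
It suffices to treat a nonempty subset $Y \subset Z$ defined by fixing all
the types $\mu^{(1)}, \ldots, \mu^{(d)} = \mu$. Taking determinants gives
$|\mu| = |\nu| - |\lambda|$.

Let $2 \leq j \leq d$. Fix the first $j-1$ columns of a point of $Y$ and lift
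them to $\calO$. Consider the matrices $z \in U(\calO)$ with these columns
whose image lies in $Y$, and put
$x = (z_{1j}, \ldots, z_{j-1,j}) \in \calO^{j-1}$. Lemma \ref{lem:column},
applied with $y_i = u^{\nu_j - \lambda_i} x_i$, shows that all these vectors
$x$ lie in one lattice $\Lambda$ with $v(\Lambda) = c_j$, where
$$c_j = n(\mu^{(j)}) - n(\mu^{(j-1)}) + \sum_{i<j} (\lambda_i - \nu_j).$$
The set of these $x$ is nonempty and stable under translation by
$u^m \calO^{j-1}$, so $u^m \calO^{j-1} \subset \Lambda$. Modulo $u^m$, the
vector $x$ is thus confined to the subspace
$(\Lambda \cap \calO^{j-1})/u^m \calO^{j-1}$ of $(\calO/u^m)^{j-1}$. This
subspace has codimension $v(\Lambda \cap \calO^{j-1}) \geq c_j$.

Now forget the columns one at a time, starting from the last. The theorem on
the dimension of fibres gives
$$\codim Y \geq \sum_{j=2}^d c_j
= n(\mu) + (d-1)|\lambda| - n(\lambda) - n(\nu)
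= \ps{\rho}{\lambda + \nu - \mu},$$
where the last equality follows from \eqref{eq:nrho} and
$|\mu| = |\nu| - |\lambda|$.
\end{proof}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:mu}}
\label{sec:bounds}

\subsection{The intersections $\calX_\mu \cap S_\lambda$}

\begin{prop}
\label{prop:piece}
Let $\mu \in \Z^d$ be dominant. Only finitely many $S_\lambda$ meet
$\calX_\mu$, and
$\dim \calX_\mu = \max_\lambda \dim (\calX_\mu \cap S_\lambda)$. Moreover,
\begin{equation}
\label{eq:piece}
\dim (\calX_\mu \cap S_\lambda) \leq
\ps{\rho}{\mu} - (b-1) \ps{\rho}{\lambda} + \varepsilon N.
\end{equation}
\end{prop}

\begin{proof}
For $g \in U(\calO)$, the lattice $g u^\lambda L_0$ lies in $\calX_\mu$ if
and only if
\begin{equation}
\label{eq:member}
u^{-\lambda} \, g^{-1} \sigma(g) \, u^{b\lambda} \quad \text{has type } \mu.
\end{equation}
This matrix is triangular with diagonal $u^{(b-1)\lambda}$. So
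\eqref{eq:member} forces $(b-1)|\lambda| = |\mu|$ and
$(b-1)\lambda_i \geq \mu_d$ for all $i$, which leaves finitely many
$\lambda$. Permutations of the coordinates commute with $\sigma$ and hence
preserve $\calX_\mu$. The formula for $\dim \calX_\mu$ now follows from Lemma
\ref{lem:cover}.

Since $\sigma(u^m \calO) \subset u^m \calO$, the map $\sigma$ induces an
endomorphism of the group $U_m$. Consider the Lang map\footnote{It is a
morphism if $h \geq 0$. If $h<0$, it becomes one when preceded by the map
raising all coordinates to the power $p^{-h}$. That map is a homeomorphism,
so the dimension counts are the same.}
$$\ell : U_m \to U_m, \qquad g \mapsto g^{-1}\sigma(g).$$
We have $\ell(g) = \ell(g')$ if and only if $\sigma$ fixes $g' g^{-1}$. An
element of $\calO/u^m$ fixed by $\sigma$ is a constant, because $\sigma$
multiplies the valuation of its nonconstant part by $b \geq 2$. The group of
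fixed points in $U_m$ is therefore $U(k)$ if $h = 0$, and is finite
otherwise. So the nonempty fibres of $\ell$ have dimension $\varepsilon N$.

By \eqref{eq:member}, we have
$\pi^{-1}(\calX_\mu \cap S_\lambda) = \ell^{-1}(Z)$, where $Z$ is the set of
Proposition \ref{prop:codim} for $\nu = b\lambda$. Since
$\dim \ell^{-1}(Z) \leq \dim Z + \varepsilon N$, the codimension of
$\calX_\mu \cap S_\lambda$ in $S_\lambda$ is at least
$\ps{\rho}{(b+1)\lambda - \mu} - \varepsilon N$. Subtracting this from
\eqref{eq:dimS} gives \eqref{eq:piece}.
\end{proof}

\subsection{The varieties $\calX_\mu$ and $\calX_{\leq \mu}$}

Suppose that $\calX_\mu$ is nonempty, of dimension $D$. Choose $\lambda$ with
$\dim(\calX_\mu \cap S_\lambda) = D$. By \eqref{eq:dimS} and
\eqref{eq:piece},
\begin{align*}
(b-1) D & \leq (b-1) \ps{2\rho}{\lambda}, \\
2D & \leq \ps{2\rho}{\mu} - (b-1)\ps{2\rho}{\lambda} + 2 \varepsilon N.
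\end{align*}
Adding the two lines gives $(b+1) D \leq \ps{2\rho}{\mu} + 2\varepsilon N$.

If $\mu' \leq \mu$, then $\ps{\rho}{\mu - \mu'}$ is the sum of the partial
sums of $\mu - \mu'$, hence is nonnegative. The bound just obtained therefore
holds for each $\calX_{\mu'}$ contained in $\calX_{\leq \mu}$. This proves
Theorem \ref{theo:mu}. \qed

\subsection{The varieties $\calX_{\leq e}$}

Put $r = [d/2]$, so that $\sum_{i \leq r} 2\rho_i = r(d-r) = [d^2/4]$.

\paragraph{The upper bound}

The variety $\calX_{\leq e}$ is the finite union of the $\calX_\mu$ with
$e \geq \mu_1 \geq \cdots \geq \mu_d \geq 0$. We have $\rho_i > 0$ for
$i \leq r$ and $\rho_i \leq 0$ for $i>r$, so each such $\mu$ satisfies
$\ps{2\rho}{\mu} \leq [d^2/4] \cdot e$. Theorem \ref{theo:mu} gives
$$\dim \calX_{\leq e} \leq \varepsilon \cdot \frac{d(d-1)}{b+1} +
\cro{\frac{d^2}4} \cdot \frac e{b+1}.$$
As $b+1 > 2$, this implies the upper bound of Theorem \ref{theo:main}.

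\paragraph{The lower bound}

We exhibit a whole orbit $S_\lambda$ inside $\calX_{\leq e}$, with the same
numerical choices as in \cite[\S 3.3.3]{caruso}. Put
$t = [\frac{e-b+2}{b+1}]$. If $t \leq 0$, it is enough to note that
$L_0 \in \calX_{\leq e}$. Otherwise, let $a$ be the integer such that
$t \leq (b-1)a \leq t+b-2$. Then $a + t \leq ba$. Also
$(b-1)a + bt \leq (b+1)t + b-2 \leq e$, that is, $b(a+t) \leq a+e$. Hence
every lattice $L$ with $u^{a+t} L_0 \subset L \subset u^a L_0$ satisfies
$$u^e L \subset u^{a+e} L_0 \subset u^{b(a+t)} L_0 \subset \sigma^* L
\subset u^{ba} L_0 \subset u^{a+t} L_0 \subset L.$$
In particular $S_\lambda \subset \calX_{\leq e}$ for
$\lambda = (a+t, \ldots, a+t, a, \ldots, a)$, where $a+t$ occurs $r$ times.
By \eqref{eq:dimS}, this orbit has dimension $[d^2/4] \cdot t$. The proof of
Theorem \ref{theo:main} is complete. \qed

\section{Complements}
\label{sec:complements}

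For lattices $L = A L_0$ and $L' = A' L_0$, let $\inv(L,L')$ be the type of
$A^{-1}A'$. Thus $\calX_\mu$ is defined by $\inv(L, \sigma^* L) = \mu$. We
write $\bar\lambda = (\lambda_d, \ldots, \lambda_1)$.

\subsection{An exact formula when $h \neq 0$}

We use three classical results.
\begin{itemize}
\item \emph{Lang's theorem} \cite{lang}: if $h \neq 0$, the map
$g \mapsto \sigma(g)^{-1} g$ from $\GL_d(k)$ to itself is surjective.
\item \emph{Hall's theorem} \cite[II, (4.3)]{macdonald}: let
$\lambda, \mu, \nu$ be partitions with at most $d$ parts. In a finite
$\F_q[[u]]$-module of type $\nu$, the number of submodules of type $\mu$ and
cotype $\lambda$ is a polynomial in $q$. It has degree
$n(\nu) - n(\lambda) - n(\mu)$ if $V_\nu \subset V_\lambda \otimes V_\mu$,
and it is zero otherwise.
\item A consequence of the \emph{Lang--Weil estimates} \cite{LW}: if the
number of $\F_q$-points of a variety over $\F_p$ is a polynomial in $q$, then
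the degree of this polynomial is the dimension of the variety.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theo:exact}]
Let $\Gr_\lambda$ be the set of lattices with $\inv(L_0,L) = \lambda$. By
Lemma \ref{lem:cover}, it is the union of the translates of $S_\lambda$ by
permutations, so only finitely many $\Gr_\lambda$ meet $\calX_\mu$. For
$m > \lambda_1 - \lambda_d$, it is the orbit of $u^\lambda L_0$ under
$G_m = \GL_d(\calO/u^m)$. Let $\pi' : G_m \to \Gr_\lambda$ be the orbit map.
For dominant $\nu \in \Z^d$, put
$$F_\nu = \{ \, L \in \Gr_\lambda \mid \inv(L, u^\nu L_0) = \mu \, \}.$$
Define $\ell' : G_m \to G_m$ by $\ell'(g) = \sigma(g)^{-1} g$. For
$g \in \GL_d(\calO)$ we have
$$\inv\big(g u^\lambda L_0, \, \sigma(g) u^{b\lambda} L_0\big) =
\inv\big(\sigma(g)^{-1} g \, u^\lambda L_0, \, u^{b\lambda} L_0\big).$$
Hence $\pi'^{-1}(\calX_\mu \cap \Gr_\lambda) =
\ell'^{-1}(\pi'^{-1}(F_{b\lambda}))$.

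The fibres of $\ell'$ are finite, by the argument used for $\ell$. Let us
check that $\ell'$ is surjective. Given $z \in G_m$, Lang's theorem provides
$g_0 \in \GL_d(k)$ such that $z_1 = \sigma(g_0) z g_0^{-1}$ is congruent to
$1$ modulo $u$. The product $g_1 = \cdots \sigma^2(z_1) \sigma(z_1) z_1$ is
then finite in $G_m$, and $\ell'(g_1 g_0) = z$. It follows that
$$\dim (\calX_\mu \cap \Gr_\lambda) = \dim F_{b\lambda}.$$

We claim that $\dim F_\nu = \ps{\rho}{\lambda + \mu - \nu}$ if
$V_\nu \subset V_\lambda \otimes V_\mu$, and that $F_\nu$ is empty otherwise.
The claim is unchanged if we add integers $s$, $s'$ and $s+s'$ to all the
coordinates of $\lambda$, $\mu$ and $\nu$ respectively. We may thus assume
that all three are partitions. The $\F_q$-points of $F_\nu$ are then the
submodules counted by Hall's theorem, and the claim follows from the
Lang--Weil estimates and \eqref{eq:nrho}. Taking $\nu = b\lambda$ and the
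maximum over $\lambda$ proves the theorem.
\end{proof}

\begin{rem}
For $h \neq 0$, the bound of Theorem \ref{theo:mu} for $\calX_{\leq \mu}$ is
attained whenever $\mu = b\lambda - \bar\lambda$ with $\lambda \in \Z^d$
dominant. Indeed, every $r \times r$ minor of the matrix in \eqref{eq:member}
has valuation at least
$b(\lambda_{d-r+1} + \cdots + \lambda_d) - (\lambda_1 + \cdots + \lambda_r)$,
with equality for $r=d$. By \eqref{eq:minors}, we get
$S_\lambda \subset \calX_{\leq \mu}$, and
$\dim S_\lambda = \ps{2\rho}{\mu}/(b+1)$.
\end{rem}

\subsection{Upper bounds indexed by permutations}

For $w \in \mathfrak S_d$, define $\rho_w \in \R^d$ as in
\cite[\S 3.1]{caruso} by
$$(\rho_w)_i = (b-1) \sum_{s \geq 1} \frac{d+1-i-w^s(i)}{b^s}.$$
The following bound appears in \cite[Th\'eor\`eme 4]{caruso} under the
hypothesis $b \geq 1 + [(d-1)^2/4]$. That hypothesis implies ours unless
$(d,b)$ is $(3,2)$ or $(4,3)$.

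\begin{prop}
If $b \geq d$, then $\dim \calX_\mu \leq \varepsilon N + \ps{\rho_w}{\mu}$
for every $w \in \mathfrak S_d$.
\end{prop}

\begin{proof}
Put $\xi_i = \sum_{s \geq 1} b^{-s} \rho_{w^s(i)}$, so that
$\rho_w = \rho + (b-1)\xi$. By Proposition \ref{prop:piece}, it suffices to
show that $\ps{\xi}{\mu} \geq -\ps{\rho}{\lambda}$ whenever
$\calX_\mu \cap S_\lambda$ contains a lattice $L$.

We first check an inequality of Lidskii type, by adapting the argument of Li
and Mathias \cite{LM}. For every subset $I \subset \{1, \ldots, d\}$ with
$r \geq 1$ elements, we claim that
\begin{equation}
\label{eq:lidskii}
\sum_{i \in I} (\mu + \bar\lambda)_i \leq b(\lambda_1 + \cdots + \lambda_r),
\end{equation}
with equality if $r=d$. The equality is $|\mu| = (b-1)|\lambda|$. For the
inequality, put $t = b\lambda_r$, $L' = u^t L_0$, $L'' = L' \cap \sigma^* L$
and $\gamma = \inv(L,L'')$. We have $\inv(L,L')_i = t - \bar\lambda_i$.
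Passing to a sublattice in the second argument of $\inv$ cannot decrease any
coordinate, so $\gamma_i \geq \max(\mu_i, t - \bar\lambda_i)$. Since
$\inv(L_0, \sigma^* L) = b\lambda$, we obtain
$$\sum_{i \in I} (\mu_i + \bar\lambda_i - t) \leq
\sum_{i=1}^d (\gamma_i + \bar\lambda_i - t) = \dim_k L'/L'' =
\sum_{i \leq r} (b\lambda_i - t),$$
which is \eqref{eq:lidskii}.

Now put $\eta = \rho + \xi$. This vector is dominant, because
$\eta_i - \eta_{i+1} \geq 1 - \frac{d-1}{b-1} \geq 0$. Moreover
$b \xi_i = \eta_{w(i)}$, so $b\xi$ is a rearrangement of $\eta$. Summation by
parts and \eqref{eq:lidskii} give
$\ps{\xi}{\mu + \bar\lambda} \geq \ps{\eta}{\bar\lambda}$. Therefore
$\ps{\xi}{\mu} \geq \ps{\rho}{\bar\lambda} = -\ps{\rho}{\lambda}$.
\end{proof}

\end{document}
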